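\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\LL}{\mathbb L}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\I}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\eid}{\stackrel{\rm d}{=}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

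\title{Monotonicity and Universality of\\ Infinitely Divisible Extreme Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which random sup-measures describe the extremes of stationary
infinitely divisible processes when the scaling constants diverge, as they do
in the known theorems for subexponential tails. Nothing is assumed about the
memory. In continuous time, the subsequential limits are exactly the weak
limits of increasing, shift-equivariant functions of Poisson noise. In
particular every limit is positively associated, and this also holds in
discrete time. Conversely, every increasing, affine-equivariant function of
Poisson noise is the limit, along all integers, of a mixing infinitely
divisible sequence. Its marginal law can be prescribed, with a tail anywhere
between a power and almost exponential.
\end{abstract}

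\tableofcontents

\section{Introduction}

\subsection{Infinite Divisibility and the Shape of Extremes}

Let $(X_t:t\in\T)$ be a stationary infinitely divisible (ID) process, where
$\T=\Z$ or $\T=\R$. The sizes and positions of its large values are recorded
by the random sup-measures
\begin{equation}\label{eq:Mn}
 \M_n(G)=\M_n^{\T}(G)=\sup_{t\in nG\cap\T}\frac{X_t-b_n}{a_n},
 \qquad G\subset\R\text{ open}.
\end{equation}
We ask (i) which limits of $\M_n$ can occur, and (ii) how far the marginal
tail restricts the answer.

\medskip
An ID process is built from a Poisson noise and a measure-preserving flow.
Samorodnitsky \cite{Sam04} showed that recurrence of the flow slows the growth
of stable maxima. Flows of null-recurrent Markov chains, with a memory
parameter $\beta\in(0,1)$, then led to a series of new limits. For regularly
varying tails, extremes cluster on stable regenerative sets \cite{LS16}, and
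clusters add up where these sets intersect \cite{SW19}. In the Gumbel domain
with $\beta<1/2$, Chen and Samorodnitsky found clusters of constant height for
lognormal-type tails \cite{CS22} and clusters of varying height for
semi-exponential tails \cite{CS24}. Our starting point is the paper of Chen
\cite{Che25}, which treats lognormal-type tails for non-critical $\beta>1/2$.
There a maximum is made of several big jumps, and the limit is not of Gumbel
type. In all these theorems $a_n\to\infty$.

Each of these limits was computed for one family of flows and one family of
tails. The general constraint that is known is due to O'Brien, Torfs and
Vervaat \cite{OTV90}: a non-degenerate limit along all integers is stationary
and self-similar under affine maps. Their result holds for arbitrary
stationary sequences and makes no use of infinite divisibility. Limit laws of
maxima under general dependence are also studied, through copulas, in
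\cite{HHN24}.

\medskip
We answer both questions in the regime $a_n\to\infty$. Call a random
sup-measure a \emph{monotone factor} if it is an increasing and
shift-equivariant function of a Poisson process, and \emph{monotone} if it is
a weak limit of monotone factors.
\begin{itemize}
\item \emph{Monotonicity} (Theorem \ref{thm:mono}). In continuous time, every
subsequential limit of \eqref{eq:Mn} is monotone. In both time settings, every
such limit is positively associated. The process itself is arbitrary: it may
have jumps of both signs, infinite variation and a Gaussian part.
\item \emph{Universality} (Theorem \ref{thm:univ}). Every monotone random
sup-measure is a subsequential limit for a mixing ID process, in both time
settings. A self-affine one is a limit along a set of integers of logarithmic
density one. A monotone factor that is also equivariant under scaling is a
limit along all integers. The marginal may be any ID law whose L\'evy measure
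satisfies $\nu((k,k+1])\ge\exp(-k/(\log k)^4)$ for large $k$.
\end{itemize}
Thus the set of subsequential limits is identified exactly in continuous time
(Corollary \ref{cor:class}), and it is the same for power, lognormal-type and
semi-exponential tails. For instance, the limit of \cite{Che25} also occurs
with a semi-exponential marginal, and the limit of \cite{CS24} with a
lognormal-type marginal.

\medskip
Monotonicity rests on a simple observation. One more Poisson point can lower a
maximum only by its contribution at the old maximizer, and the size of that
contribution is controlled by the marginal law. A directed Poincar\'e
inequality turns this into closeness to an increasing function. The inequality
and its proof by a gradient flow are due to Fei and Ferreira Pinto \cite{FF25}
for the uniform hypercube, following \cite{Fer24}. We carry their argument
over to Poisson space.

Universality exploits the mechanism behind the multiple big jumps of
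\cite{SW19,Che25}: independent sparse sets of densities $e^{-c_i}$ can meet
within $n$ steps only if $\sum c_i$ is at most about $\log n$. We make the
size of a jump nearly proportional to its \emph{cost} $c_i$. Maximizing $X_t$
is then a subset-sum problem, and generic costs leave exactly a prescribed
list of solutions. In this way the maximum of a sum evaluates an arbitrary
increasing Boolean formula. The encoding is in the spirit of the classical
reductions to the knapsack problem \cite{Kar72}. The main work is to run it at
all scales simultaneously, inside one stationary process.

\medskip
The results have the following limits of scope. We do not classify the case of
bounded $a_n$, where monotonicity can fail (Remark \ref{rem:bounded}). For
$\T=\Z$ we approximate every limit by increasing functions, but not by
functions equivariant under all real shifts. We do not know whether the
exceptional set of density zero can always be removed. Finally, our processes
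use the full freedom of the L\'evy measure on path space. They need not have
the product form of \cite{Che25}, in which the size of a jump is independent
of its times of occurrence.

\subsection{Organization}

Section \ref{sec:rsm} introduces monotone random sup-measures. Section
\ref{sec:inc} collects the tools on increasing functions of Poisson noise.
Section \ref{sec:cost} encodes Boolean formulas by costs. Section
\ref{sec:limit} states and proves the limit theorems.

\subsection{Notations and Symbols}
\begin{itemize}
\item $L=\log n$ and $\lambda=\log\log n$. ``With high probability''
(w.h.p.) means with probability tending to one as $n\to\infty$.
\item $B$ is a non-empty bounded open interval. For $B=(r,s)$ and real $\eps$,
$B^{\eps}=(r-\eps,s+\eps)$.
\item $z_-=\max(-z,0)$, and $\tanh$ identifies $[-\infty,\infty]$ with
$[-1,1]$.
\item ID laws have triples $(\sigma^2,\nu,b)$, with truncation at $|z|=1$.
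Processes indexed by $\R$ have c\`adl\`ag paths.
\item Measures are completed, so that analytic sets are measurable.
\end{itemize}

\section{Random Sup-Measures}\label{sec:rsm}

\subsection{Basics}

We use the following facts from \cite{OTV90}. A sup-measure assigns to each
open $G\subset\R$ a value $m(G)\in[-\infty,\infty]$, with
$m(\emptyset)=-\infty$ and $m(\bigcup G_\alpha)=\sup m(G_\alpha)$. It equals
$\sup_G d^\vee m$ for a unique upper semi-continuous function $d^\vee m$, and
this extends $m$ to all sets. The space $\mathsf{SM}$ of sup-measures is
compact and metrizable in the sup-vague topology. Increasing affine changes of
time and value act on it jointly continuously. Weak convergence
$\N_n\Rightarrow\M$ is equivalent to convergence of the finite-dimensional
distributions over the intervals $B$ with $\M(B)=\M(\overline B)$ a.s.

A random sup-measure $\M$ is \emph{stationary} if $\M(r+\cdot)\eid\M$ for all
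$r$. Every subsequential limit of \eqref{eq:Mn} is stationary. We call a
stationary $\M$ \emph{self-affine} if $\M(0,1)$ is a.s.\ finite and
$\M(c\,\cdot)\eid\M+\log c$ for all $c>0$.

For random sup-measures $\N_n,\N_n'$ on a common probability space, write
$\N_n\preceq\N_n'$ if
\begin{equation}\label{eq:prec}
 \PP\big(\N_n(B)>u+\eps,\ \N_n'(B^\eps)\le u\big)\to0
 \qquad\text{for all $B$, $u\in\R$ and $\eps>0$}.
\end{equation}

\begin{lemma}\label{lem:squeeze}
Let $\M$ be stationary.
\begin{itemize}
\item[(i)] For each $B$, a.s.\ $\M(B^\eps)\to\M(B)$ as $\eps\to0$. In
particular $\M(B)=\M(\overline B)$ a.s.
\item[(ii)] If $\N_n\preceq\N_n'\preceq\N_n$ and $\N_n'\Rightarrow\M$, then
$\N_n\Rightarrow\M$.
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{Part (i).} Put $m=\tanh\M$ and $\phi(t)=\EE\,m(0,t)$. For open sets,
$m(G\cup G')+m(G\cap G')\le m(G)+m(G')$. Hence
$\phi(t+h)+\phi(t-h)\le2\phi(t)$ for $0<h<t$. Being monotone and midpoint
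concave, $\phi$ is continuous. The claim follows because $\M(B^\eps)$ is
monotone in $\eps$.

\textbf{Part (ii).} Up to $o(1)$, the probability
$\PP(\N_n(B_i)\le u_i,\ i\le d)$ lies between
$\PP(\N_n'(B_i^\eps)\le u_i-\eps,\ i\le d)$ and
$\PP(\N_n'(B_i^{-\eps})\le u_i+\eps,\ i\le d)$. At a continuity point of the
limit law, let $n\to\infty$, then $\eps\to0$, and use (i).
\end{proof}

\subsection{Monotone Random Sup-Measures}

A \emph{noise} $(E,\mu,\theta)$ consists of a standard Borel space, a
non-atomic $\sigma$-finite measure, and a jointly measurable
measure-preserving flow $(\theta_r:r\in\R)$. Let $\Pi$ be the Poisson process
with intensity $\mu$. Its points are called \emph{particles}. A function or an
event is \emph{increasing} if adding particles never decreases it.

\begin{definition}[Monotone Factors]\label{def:mono}
\leavevmode
\begin{itemize}
\item[(i)] A \emph{monotone factor} is a random sup-measure $\Phi(\Pi)$, where
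$\Phi$ is measurable and increasing, and
$\Phi(\theta_{-r}\Pi)=\Phi(\Pi)(r+\cdot)$ a.s.\ for each $r$.
\item[(ii)] It is an \emph{affine monotone factor} if $\Phi(\Pi)(0,1)$ is
a.s.\ finite and there are measure-preserving Borel bijections $\psi_c$ of
$E$, $c>0$, such that
\[
 \psi_c\theta_r=\theta_{cr}\psi_c,\qquad
 \Phi(\psi_c\Pi)(c\,\cdot)=\Phi(\Pi)+\log c\quad\text{a.s.}
\]
\item[(iii)] A random sup-measure is \emph{monotone} if it is a weak limit of
monotone factors.
\end{itemize}
\end{definition}

Monotone random sup-measures are stationary, and affine monotone factors are
self-affine.

\begin{example}[Regenerative Limits]\label{ex:reg}
Let the particles be pairs $(u,W)$. Their intensity is the product of
$e^{-u}du$ and the shift-invariant $\sigma$-finite law of the $\beta$-stable
regenerative set $W\subset\R$; see \cite{FT88,LS16}. It is preserved by
$\psi_c(u,W)=(u+(1-\beta)\log c,\,cW)$. If $m$ is the largest integer strictly
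below $1/(1-\beta)$, then
\[
 \Phi(\Pi)(G)=\frac1{m(1-\beta)}
 \sup\Big\{u_1+\dots+u_m:\ (u_i,W_i)\in\Pi\text{ distinct},\
 G\cap\textstyle\bigcap_iW_i\ne\emptyset\Big\}
\]
is an affine monotone factor. Up to normalization it is the limit in
\cite{Che25}. The limits in \cite{CS22,CS24} are suprema of invariant Poisson
families of sup-measures, so they too are multiples of affine monotone
factors.
\end{example}

\begin{example}[Arbitrary Positive Interactions]
Take the intensity $dr\,e^{-u}du$ on $\R^2$, with $\theta_s(r,u)=(r+s,u)$ and
$\psi_c(r,u)=(cr,u+\log c)$. For any bounded, measurable, increasing $g$,
\[
 \Phi(\Pi)(G)=\sup\big\{u+g(\psi_{e^{-u}}\theta_{-r}\Pi):\
 (r,u)\in\Pi,\ r\in G\big\}
\]
is an affine monotone factor. The case $g=0$ is the classical Gumbel limit. In
general one extreme value may depend on infinitely many particles.

One may also add an independent real random variable of any law to an affine
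monotone factor. Indeed, such a variable is an increasing function of a
further Poisson process on which $\theta$ and $\psi$ act trivially.
\end{example}

\begin{example}[A Lattice Construction]\label{ex:lattice}
Let $U$ be uniform on $(0,1)$. Take nested, uniformly shifted lattices
$\Lambda_k\supset\Lambda_{k+1}$ of mesh $2^{k+U}$, $k\in\Z$, in the manner of
\cite{OV85}. Then
$\M(G)=\sup\{(k+U)\log2:\Lambda_k\cap G\ne\emptyset\}$ is self-affine, and
$\M(0,1)\ge-\log2$. Theorem \ref{thm:mono} will show that no ID process has
this limit with $a_n\to\infty$.
\end{example}

\section{Increasing Functions of Poisson Noise}\label{sec:inc}

\subsection{Finite Approximations}

Disjoint Borel sets $A_1,\dots,A_q$ of finite measure are called \emph{cells}.
They define independent bits $\omega_i=\mathbf 1(\Pi(A_i)>0)$. An
\emph{elementary} function or event is one that depends on finitely many such
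bits. Identify $(E,\mu)$ with an interval carrying Lebesgue measure, and take
dyadic cells that exhaust it. This gives a sequence of cell families with
\begin{equation}\label{eq:refine}
 \max_i\mu(A_i)\to0,\qquad
 \EE[f(\Pi)\mid\omega]\to f(\Pi)\ \text{ in $L^2$, for every bounded $f$}.
\end{equation}

For $A\subset E$ and $h>0$ put
\[
 A^{[h]}=\bigcup_{|r|\le h}\theta_rA,\qquad
 \partial_hA=\bigcup_{|r|\le h}(\theta_rA\,\triangle\,A).
\]
Call $A$ \emph{regular} if $\mu(A)<\infty$ and $\mu(\partial_hA)\to0$ as
$h\to0$. Then $\mu(A^{[h]})<\infty$ for all $h$. Regular sets are closed under
finite unions and differences.

\begin{lemma}\label{lem:approx}
For every increasing event $\cE$ and $\eps>0$ there is an elementary
increasing event $\cF$, with regular cells, such that
$\PP(\Pi\in\cE\triangle\cF)<\eps$.
\end{lemma}

\begin{proof}
The function $\PP(\Pi\in\cE\mid\omega)$ is increasing in $\omega$, because
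different cells are independent and $\omega_i=0$ means that $A_i$ is empty. By
\eqref{eq:refine}, the event that it exceeds $1/2$ approximates $\cE$.

It remains to approximate each cell $A$ in measure by a regular set, since
overlaps can then be removed by taking differences. The function
$\varphi(y)=\delta^{-1}\int_0^\delta\mathbf 1_A(\theta_ry)\,dr$ tends to
$\mathbf 1_A$ in $L^1$ as $\delta\to0$. Choose $v\in(1/3,2/3)$ with
$\mu(\varphi=v)=0$. Then $\{\varphi>v\}$ is close to $A$, and it is regular
because $\partial_h\{\varphi>v\}\subset\{|\varphi-v|\le2h/\delta\}$.
\end{proof}

\subsection{A Directed Poincar\'e Inequality}

Write $D_yf(\Pi)=f(\Pi+\delta_y)-f(\Pi)$. The flow plays no part in the next
result. Step 1 of its proof is the argument of \cite{FF25}, applied to biased
bits.

\begin{proposition}\label{prop:poincare}
For bounded measurable $f$,
\[
 \inf_g\EE\big(f(\Pi)-g(\Pi)\big)^2
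 \le\EE\int_E\big(D_yf(\Pi)\big)_-^2\,\mu(dy),
\]
where the infimum is over elementary increasing functions.
\end{proposition}

\begin{proof}
\textbf{Step 1: finitely many bits.} Let $\omega_i$ be independent
Bernoulli$(p_i)$ with $0<p_i<1$, and let $\pi_i=p_i(1-p_i)$. For a function
$g$ of $\omega$, let $\Delta_ig$ be its value at $\omega_i=1$ minus its value
at $\omega_i=0$. Define
\[
 u_i=(\Delta_ig)_-,\qquad J(g)=\sum_i\pi_i\,\EE u_i^2,\qquad
 v(g)=\sum_i(\omega_i-p_i)u_i .
\]
Since $u_i$ does not depend on $\omega_i$, the gradient of $J$ in $L^2(\PP)$
is $-2v$, and
\[
 \|v\|_2^2=J(g)+\sum_{i\ne j}\pi_i\pi_j\,\EE[\Delta_ju_i\,\Delta_iu_j]\ge J(g).
\]
The inequality holds because each of $\Delta_ju_i$ and $\Delta_iu_j$ is zero
or has the sign of $-\Delta_i\Delta_jg$.

The map $v$ is Lipschitz, so we can solve $\dot g_s=v(g_s)$ with $g_0=g$. Then
$\frac d{ds}J=-2\|v\|_2^2\le-2J$. While $J>0$, also
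$\frac d{ds}\sqrt J\le-\|v\|_2$. The path therefore has length at most
$\sqrt{J(g)}$. Its limit has $J=0$, so it is increasing. Thus $g$ is within
$\sqrt{J(g)}$ of an increasing function.

\textbf{Step 2: Poisson space.} Take cells of measures $\mu_i>0$, so that
$p_i=1-e^{-\mu_i}$, and put $\bar f=\EE[f\mid\omega]$. Fix $i$. Obtain $\Pi^s$
from $\Pi$ by retaining each particle of $A_i$ with probability $s$. The
Margulis--Russo formula \cite[Chapter 19]{LP17} gives
\[
 p_i\Delta_i\bar f=\EE\big[f(\Pi^1)-f(\Pi^0)\mid(\omega_j)_{j\ne i}\big]
 =\int_0^1\EE\Big[\int_{A_i}D_yf(\Pi^s)\,\mu(dy)\Bigm|(\omega_j)_{j\ne i}\Big]ds.
\]
On $A_i$, the law of $\Pi^s$ has density at most $e^{\mu_i}$ with respect to
that of $\Pi$. By the Cauchy--Schwarz inequality,
\[
 \pi_i\,\EE(\Delta_i\bar f)_-^2\le
 \frac{e^{2\mu_i}\mu_i}{p_i}\,\EE\int_{A_i}(D_yf)_-^2\,\mu(dy).
\]
Sum over $i$, apply Step 1 to $\bar f$, and refine the cells as in
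\eqref{eq:refine}. The factor $e^{2\mu_i}\mu_i/p_i$ tends to one.
\end{proof}

\section{Encoding Formulas by Costs}\label{sec:cost}

\subsection{Programs}

From now on
\begin{equation}\label{eq:functions}
\begin{gathered}
 \ell(x)=(\log x)^3,\qquad Q(x)=x-(\log x)^2,\qquad V(x)=\ell(x)Q(x),\\
 \kappa(x)=\log\log x,\qquad h_x=e^xx^{-3}.
\end{gathered}
\end{equation}
The number $x_0$ is a large constant, depending only on the L\'evy measure in
Assumption \ref{ass:tail} below.

\begin{definition}[Programs]\label{def:program}
A \emph{clause} $S$ on a noise consists of a \emph{level} $x_S\ge x_0$ and
disjoint Borel sets $A_{S,1},\dots,A_{S,m_S}$, with
\[
 1\le m_S\le\kappa(x_S),\qquad
 \mu\big(A_{S,i}^{[\exp x_S]}\big)\le\kappa(x_S).
\]
The pairs $(S,i)$ are its \emph{roles}. A \emph{program} is a family of
clauses such that, for each $x\ge x_0$, at most $\kappa(x)$ of them have their
level in $[x,x+1]$.
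\end{definition}

Think of $S$ as the statement ``each set $\theta_tA_{S,i}$ contains a
particle''. We shall build a process that reaches the height $V(x_S)$ where
this statement holds. As $x_0$ is large, every program satisfies
\begin{equation}\label{eq:summable}
 \sum_{S}\sum_{i\le m_S}\kappa(x_S)\,x_S^{-3}\le1 .
\end{equation}

\subsection{Separated Costs}

\begin{lemma}\label{lem:cost}
The roles of any program can be given costs $c_{S,i}$ with
\begin{equation}\label{eq:cost}
 \sum_ic_{S,i}=Q(x_S),\qquad
 c_{S,i}\ge\frac{x_S}{2\kappa(x_S)}\ge\sqrt{x_S},
\end{equation}
such that the following holds for large $n$. Suppose that a finite list of
roles, with repetitions allowed, has all its levels in
$[L-\lambda^4,L+\lambda^4]$ and total cost within $\sqrt L$ of $L$. Then it
consists of the roles of a single clause, each taken once.
\end{lemma}

\begin{proof}
Order the clauses by non-decreasing level and treat them in turn. Let $S$ be
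the next one, with $x=x_S$ and $m=m_S$. Take independent uniform variables
$U_1,\dots,U_m$ on $(0,1)$, with average $\bar U$, and try
\[
 c_{S,i}=\frac{Q(x)}m+\frac x{4m}(U_i-\bar U).
\]
Then \eqref{eq:cost} holds.

Consider the lists of at most $3\kappa(x)$ roles, taken from $S$ and from
earlier clauses of level at least $x-(\log x)^5$, in which the multiplicities
$k_1,\dots,k_m$ of the roles of $S$ are not all equal. Fewer than $(\log x)^6$
roles are available, so there are $x^{o(1)}$ such lists. The total cost of one
of them is a constant plus $\frac x{4m}\sum_i(k_i-\bar k)U_i$, and
$|k_i-\bar k|\ge1/2$ for some $i$. This total has a density bounded by $8m/x$.
It lies within $2\sqrt x$ of $x$ with probability at most
$32\kappa(x)/\sqrt x$. By the union bound, we can fix the $U_i$ so that none
of these lists has total cost within $2\sqrt x$ of $x$.

Now take a list as in the statement, and let $S$ be the last clause
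represented in it. By \eqref{eq:cost} it has at most $3\kappa(x_S)$ entries.
Its levels are at least $x_S-(\log x_S)^5$, and its total cost is within
$2\sqrt{x_S}$ of $x_S$. Hence all roles of $S$ have the same positive
multiplicity. Removing one copy of each leaves a total cost $O(\sqrt L)$,
which is less than the cost of any entry. So nothing is left.
\end{proof}

\section{Extremal Limit Theorems}\label{sec:limit}

\subsection{Formulation of Main Results}

A random vector is \emph{associated} if any two bounded increasing functions
of it have non-negative covariance.

\begin{theorem}[Monotonicity]\label{thm:mono}
Let $(X_t:t\in\T)$ be any stationary ID process. Suppose that, along a
subsequence, $a_n\to\infty$ and $\M_n\Rightarrow\M$.
\begin{itemize}
\item[(i)] Every vector $(\M(B_1),\dots,\M(B_d))$ is a weak limit of
increasing functions of a Poisson process, and is associated. If $\M$ is
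self-affine, the distribution function $F$ of $\M(0,1)$ satisfies
$F(x-\log k)\ge F(x)^k$ for $k=1,2,\dots$. In particular $F>0$ everywhere.
\item[(ii)] If $\T=\R$, then $\M$ is monotone.
\end{itemize}
\end{theorem}

For the converse we fix a marginal law.

\begin{assumption}\label{ass:tail}
$H$ is an ID law with triple $(\sigma^2,\nu,b)$, and
\[
 \nu\big((k,k+1]\big)\ge\exp\big(-k/(\log k)^4\big)
 \qquad\text{for all large integers }k.
\]
\end{assumption}

This holds whenever $\nu$ has a density that eventually exceeds
$\exp(-z^\alpha)$ for some $\alpha<1$. It covers regularly varying and
semi-exponential densities, and the moderately heavy L\'evy measures in the
main theorems of \cite{Che25}. One normalization serves for all these laws:
\begin{equation}\label{eq:norm}
 a_n=\ell(L)=\lambda^3,\qquad b_n=V(L)=\lambda^3L-\lambda^5 .
\end{equation}
Since $V'\sim\ell$, we have $V(L+u)=b_n+a_nu+o(a_n)$ for each fixed $u$.

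\begin{theorem}[Universality]\label{thm:univ}
Let $H$ satisfy Assumption \ref{ass:tail}, and take $a_n,b_n$ from
\eqref{eq:norm}. In each case below there is a mixing stationary ID process
$(X_t:t\in\R)$ with marginal law $H$ for which the stated convergence holds,
both for $\M_n=\M_n^\Z$ and for $\M_n=\M_n^\R$.
\begin{itemize}
\item[(i)] Given an affine monotone factor $\M$, we have $\M_n\Rightarrow\M$
as $n\to\infty$.
\item[(ii)] Given a monotone and self-affine $\M$, we have
$\M_n\Rightarrow\M$ along a set of integers of logarithmic density one.
\item[(iii)] For a single process $X$, every monotone random sup-measure is a
subsequential limit of $\M_n$.
\end{itemize}
\end{theorem}

The two theorems give the following at once.

\begin{corollary}[Classification]\label{cor:class}
For a random sup-measure $\M$, the following are equivalent.
\begin{itemize}
\item[(a)] $\M$ is a subsequential limit of \eqref{eq:Mn}, with
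$a_n\to\infty$, for some stationary ID process indexed by $\R$.
\item[(b)] For every $H$ as in Assumption \ref{ass:tail}, it is such a limit
for a mixing ID process with marginal law $H$.
\item[(c)] $\M$ is monotone.
\end{itemize}
\end{corollary}

\begin{remark}\label{rem:bounded}
The condition $a_n\to\infty$ cannot be dropped. Let $Y$ be a smooth centered
stationary Gaussian process with compactly supported covariance and
$\EE Y_0Y_1<0$. With independent copies $Y^{(j)}$, put
$X_t=\sum_jY^{(j)}(t/n_j)/j!$, and take $a_{n_j}=1/j!$. The terms after the
$j$th are negligible at this scale. The sum of the earlier terms has supremum
$c_j\sqrt{\log T}+o_P(1)$ on an interval of length $T\to\infty$. If $n_j$
grows fast enough, this supremum is one constant, up to $o_P(1/j!)$, on all
the intervals $n_j(k/j,(k+1)/j)$ with $|k|\le j^2$. After centering by that
constant, the limit is $G\mapsto\sup_GY$, which is not associated.
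\end{remark}

Sections \ref{sec:series}--\ref{sec:sampling} prepare the proof of Theorem
\ref{thm:univ}. Assumption \ref{ass:tail} and \eqref{eq:norm} are in force
there.

\subsection{Series Representation}\label{sec:series}

Fix a program, with costs as in Lemma \ref{lem:cost}. We construct
$X=X'+X''$ with independent summands. The first runs the program and the
second completes the marginal law.

\paragraph{Pulses.}
Independently for each particle $y$ and each role $(S,i)$, do the following.
Write $x=x_S$, $c=c_{S,i}$ and $k=\lceil\ell(x)c\rceil$.
\begin{itemize}
\item Cut $\R$ into intervals of length $e^{Q(x)}$, with a uniform random
offset. Declare each interval \emph{open} independently with probability
$x^{-3}$.
\item Take an independent, uniformly shifted copy of $\Z$. At each of its
points $s$ that lies in an interval declared open and satisfies
$y\in\theta_sA_{S,i}$, start a \emph{pulse} independently with probability
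$e^{-c}$.
\item The pulse covers $[s,s+1)$. It has level $x$, cost $c$, and an
independent \emph{height} with law $\nu(\,\cdot\mid(k,k+1])$.
\end{itemize}
The contribution of $y$ at time $t$ is the largest height among its pulses
covering $t$, or zero if there is none. Let $X_t'$ be the sum of the
contributions of all particles. By \eqref{eq:cost},
\begin{equation}\label{eq:height}
 \ell(x)c\le\text{height}\le\ell(x)c+2\le\ell(x+1)c .
\end{equation}

Pulses of the role $(S,i)$ start at the mean rate $\mu(A_{S,i})x^{-3}e^{-c}$.
These rates are summable, so $X'$ has c\`adl\`ag paths. As a sum over a marked
Poisson process, it is stationary and ID. Since $\sqrt x\le k\le2\ell(x)c$, we
have $k/(\log k)^4\le c$, and hence $e^{-c}\le\nu((k,k+1])$. By
\eqref{eq:summable}, the L\'evy measure $\nu'$ of the compound Poisson
variable $X_0'$ therefore satisfies
\[
 \nu'\le\Big(\sum_{S,i}\mu(A_{S,i})x_S^{-3}\Big)\,\nu|_{(1,\infty)}
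 \le\nu|_{(1,\infty)} .
\]

\paragraph{Completing the marginal.}
Let $\xi$ be a two-sided L\'evy process with triple
$(\sigma^2,\nu|_{[-1,1]},b)$. For $k\ge1$ put $\tau_k=\exp\exp\exp k$. Take a
Poisson process of points $(s,z)$ on $\R\times\{k<|z|\le k+1\}$ with intensity
$\tau_k^{-1}ds\,(\nu-\nu')(dz)$, and let $X^{(k)}_t$ be the sum of the marks
$z$ with $s\in(t,t+\tau_k]$. All these objects are independent. Set
\[
 X_t''=\xi(t+1)-\xi(t)+\sum_{k\ge1}X_t^{(k)} .
\]
On a bounded interval, only finitely many $X^{(k)}$ are non-zero. Thus
$X=X'+X''$ is a stationary c\`adl\`ag ID process with marginal law $H$.

The process $X''$ is mixing, as a sum of independent finitely dependent
processes. If
\begin{equation}\label{eq:zerotype}
 \mu(A\cap\theta_rA)\to0\quad\text{as }r\to\infty,
 \qquad\text{whenever }\mu(A)<\infty,
\end{equation}
then the flow on marked particles has the same property. Its Poisson process
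is then mixing (see \cite{Roy07}), and so is $X$.

\subsection{Lower Bounds}

\begin{proposition}\label{prop:lower}
Fix $u\in\R$ and $\eps>0$. Let $\Omega_n$ be an event determined by $\Pi$.
Suppose that on $\Omega_n$ one can select, as measurable functions of $\Pi$, a
clause $S$ of level $x>L+u$, an interval $T$ of length $h_x$, and particles
$y_i\in\bigcap_{t\in T}\theta_tA_{S,i}$ for $i\le m_S$. Then
\[
 \PP\Big(\Omega_n,\ \max_{t\in T\cap\Z}X_t\le b_n+a_n(u-\eps)\Big)\to0 .
\]
\end{proposition}

\begin{proof}
The $y_i$ are distinct, because the sets of a clause are disjoint. Condition
on $\Pi$ and on all offsets. Let $N$ count the integers $t$ with
$(t-1,t]\subset T$ that are covered, for each $i$, by a pulse of $y_i$ in the
role $(S,i)$. Each candidate $t$ is counted with probability
$x^{-3m_S}e^{-Q(x)}$. Hence, uniformly in $x>L+u$,
\[
 \EE N\ge\tfrac12\exp\big((\log x)^2-3(\kappa(x)+1)\log x\big)\to\infty .
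\]
Two candidates at distance at least $e^{Q(x)}$ are counted independently. Any
two distinct candidates are both counted with probability at most
$x^{-3m_S}e^{-2Q(x)}$. So $\operatorname{Var}N\le3\EE N$, and $N\ge1$ w.h.p.

At the first counted time $t$, \eqref{eq:height} and \eqref{eq:cost} give
$X_t'\ge V(x)\ge V(L+u)$. This time is independent of $X''$, so $X_t''$ has
the law of $X_0''$ and is $o_P(a_n)$.
\end{proof}

\subsection{Upper Bounds}

Say that $S$ is \emph{touched} at time $t$ if, for each $i$, the set
$\bigcup_{s\in[t-1,t]}\theta_sA_{S,i}$ contains a particle.

\begin{proposition}\label{prop:upper}
Fix $C>0$, $u\in\R$ and $\eps>0$. With high probability, at every real
$t\in[-Cn,Cn]$ with $X_t>b_n+a_n(u+\eps)$, some clause of level greater than
$L+u$ is touched.
\end{proposition}

\begin{proof}
\textbf{Step 1: high levels are absent.} Let a role have level
$x>L+2\lambda^2$. Then $Q(x)\ge L+\lambda^2/2$, so $[-Cn-1,Cn]$ meets at most
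two of the intervals of length $e^{Q(x)}$ attached to a given particle. A
particle with a pulse of this role in the window must belong to
$A_{S,i}^{[\exp x]}$, and one of these two intervals must be open. The
expected number of such particles is at most $2\kappa(x)x^{-3}$. By
\eqref{eq:summable}, w.h.p.\ every pulse meeting $[-Cn,Cn]$ has level at most
$L+2\lambda^2$.

Put $K=\lceil\log\lambda\rceil$. For $k\ge K$ we have $\tau_k\ge n$. So all
$X^{(k)}$ with $k\ge K$ vanish on the window, except with probability at most
$(2C+1)\nu(|z|>K)\to0$.

\textbf{Step 2: the budget.} Fix an integer $j$. For each particle take the
largest cost of its pulses starting in $(j-1,j+1)$, and let $\Sigma_j$ be the
sum over all particles. The exponential formula for Poisson processes and
\eqref{eq:summable} give
\[
 \EE e^{\Sigma_j}\le
 \exp\Big(\sum_{S,i}2\mu(A_{S,i})x_S^{-3}e^{-c_{S,i}}e^{c_{S,i}}\Big)\le e^2 .
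\]
Let $Z_j$ be $\sup_{t\in[j,j+1]}|\xi(t+1)-\xi(t)|$ plus the sum of the
absolute values of the marks that enter some $X_t^{(k)}$ with $k<K$ and
$t\in[j,j+1]$. The first term has all exponential moments, since $\xi$ has
bounded jumps \cite[Section 25]{Sat99}. The marks are bounded by $K$, and
their number is Poisson with mean at most $2\nu(|z|>1)$. So $\EE e^{Z_j/K}$ is
bounded in $n$ and $j$. By independence, Markov's inequality and a union
bound, w.h.p.
\begin{equation}\label{eq:budget}
 \Sigma_j+Z_j/K\le L+\lambda\qquad\text{for all }|j|\le Cn+1 .
\end{equation}

\textbf{Step 3: a large value wastes little.} The rest of the proof is
deterministic, on the events of Steps 1 and 2 and for large $n$. Let $t$ be as
in the statement. For each contributing particle, select the pulse that gives
its contribution. Let $x_i$ and $c_i$ be the levels and costs of the selected
pulses. Put
\[
 z=Z_{\lfloor t\rfloor}/K,\qquad w=L+\lambda-z-\sum_ic_i,\qquad
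 p=\ell(L+2\lambda^2+1).
\]
By \eqref{eq:budget}, $w\ge0$. By \eqref{eq:height},
$X_t\le\sum_i\ell(x_i+1)c_i+Kz$. Moreover
$\lambda^3\le p\le\lambda^3+O(\lambda^4/L)$. Using \eqref{eq:norm}, we get
\begin{equation}\label{eq:waste}
 \sum_i\big(p-\ell(x_i+1)\big)c_i+(p-K)z+pw
 \le p(L+\lambda)-X_t\le2\lambda^5 .
\end{equation}
All terms on the left are non-negative.

If $L/2\le x_i<L-\lambda^4$, then $p-\ell(x_i+1)\ge2\lambda^6/L$ and
$c_i\ge L/(4\log\lambda)$. If $\sqrt L\le x_i<L/2$, then $p-\ell(x_i+1)\ge1$
and $c_i\ge\sqrt L/(2\log\lambda)$. Both cases contradict \eqref{eq:waste}. So
each selected pulse is either \emph{main}, with $|x_i-L|\le\lambda^4$, or
\emph{small}, with $x_i<\sqrt L$. Since $\ell(\sqrt L+1)\le p/2$ and
$K\le p/2$, \eqref{eq:waste} gives
\begin{equation}\label{eq:small}
 \sum_{\rm small}c_i+z+w\le4\lambda^2 .
\end{equation}

\textbf{Step 4: the main pulses form a clause.} By \eqref{eq:small}, their
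total cost is $L+O(\lambda^2)$. By Lemma \ref{lem:cost}, their roles are
exactly those of one clause $S$. This clause is touched at $t$, and the main
pulses contribute at most $V(x_S)+2m_S$.

By \eqref{eq:small} and \eqref{eq:cost}, every small pulse has level at most
$16\lambda^4$. The small pulses and $X''_t$ therefore contribute at most
\[
 4\lambda^2\max\big(\ell(16\lambda^4+1),K\big)
 =O\big(\lambda^2(\log\lambda)^3\big)=o(a_n).
\]
Hence $b_n+a_n(u+\eps)<V(x_S)+o(a_n)$, which forces $x_S>L+u$.
\end{proof}

\subsection{Sampling Increasing Events}\label{sec:sampling}

We now pass from clauses to arbitrary increasing events. A \emph{test}
consists of a noise $(E',\mu',\theta')$, an increasing event $\cE'$ and a
number $R'>0$.

A \emph{schedule} on a noise $(E,\mu,\theta)$ consists of a countable set
$\LL$ of levels, with an increasing event $\cE_x$ and a number $R_x>0$ for
each $x\in\LL$. The level $x$ \emph{uses} the above test if $R_x=R'$ and there
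is a measure-preserving Borel bijection $\iota$ from $E'$ onto an invariant
subset of $E$ such that $\iota\theta_r'=\theta_{e^xr}\iota$ and $\iota$
carries $\cE'$ to $\cE_x$, up to a null event.

Given a schedule, let $\cC_x$ be Poisson processes on $\R$ of rates
$R_xe^{-x}$, independent of each other and of $\Pi$. A pair $(s,x)$ with
$s\in\cC_x$ is a \emph{trial}. It is \emph{successful} if
$\theta_{-s}\Pi\in\cE_x$. Put
\[
 \I_n(G)=\sup\{x-L:\ (s,x)\text{ is a successful trial},\ s\in nG\}.
\]

\begin{proposition}\label{prop:sampling}
For each $j\ge1$ let a finite list of tests be given. There are numbers
$x_j^*$ with the following property. Take a schedule whose levels are divided
into finite \emph{stages} $\LL_j\subset[x_j^*,\infty)$. Suppose that the
levels of $\LL_j$ are at least $1/j$ apart and use tests from the $j$th list.
Then there is a mixing stationary ID process with marginal law $H$ such that,
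along any subsequence on which $\I_n$ converges weakly to a stationary $\M$,
both $\M_n^\Z$ and $\M_n^\R$ converge weakly to $\M$.
\end{proposition}

\begin{proof}
\textbf{Step 1: elementary events.} Apply Lemma \ref{lem:approx} to each test
of the $j$th list, with error $4^{-j}/R'$. Transport the result by $\iota$.
For each $x\in\LL_j$ this gives an elementary increasing event $\cF_x$ with
cells $A_{x,1},\dots,A_{x,q_x}$. Define
\[
 d_x=2^{q_x}+R_x+\sum_i\mu\big(A_{x,i}^{[\exp x]}\big),\qquad
 \eta_x=\PP(\Pi\in\cE_x\triangle\cF_x)+\sum_i\mu(\partial_{h_x+1}A_{x,i}).
\]
The number $d_x$ depends only on the test. In the time scale of the test,
$h_x+1$ becomes $x^{-3}+e^{-x}$. By regularity we can therefore choose $x_j^*$
so large that $R_x\eta_x\le2\cdot4^{-j}$ and $d_x\le4^{-j}\kappa(x)$ on
$\LL_j$. The stages are finite, so as $k\to\infty$,
\begin{equation}\label{eq:tame}
 \sum_{x\in\LL\cap[k,k+1)}d_x=o(\kappa(k)),\qquad
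 \sum_{x\in\LL\cap[k,k+1)}R_x\eta_x\to0 .
\end{equation}

\textbf{Step 2: a program.} Enlarge the noise to
\[
 \widehat E=\big(E\times\R\times(0,1)\big)\sqcup(\R\times\LL).
\]
The first part carries $\mu$ times Lebesgue measure, and $\R\times\{x\}$
carries $R_xe^{-x}ds$. The flow $\widehat\theta$ acts by $\theta$ on $E$ and
translates the coordinate in $\R$. It satisfies \eqref{eq:zerotype}. Let
$\widehat\Pi$ be its Poisson process. The particles in $\R\times\LL$ serve as
the trials.

The two extra coordinates slowly renew the particles of $E$. Put
\[
 G_x=\{(r,v):\ e^{-3x}<v<e^{-2x},\ 0<r<1/(xv)\}.
\]
Write $|\cdot|$ for area, and $G_x+t$ for the translate in the first
coordinate. Direct integration gives
\begin{equation}\label{eq:folner}
 |G_x|=1,\qquad |G_x\triangle G_L|\le\frac{6|x-L|}L,\qquad
 \Big|\bigcup_{|t|\le T}\big((G_x+t)\triangle G_x\big)\Big|\le4Te^{-2x}.
\end{equation}

The event $\cF_x$ is a union of at most $2^{q_x}$ events of the form ``all
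cells $A_{x,i}$ with $i\in J$ are occupied''. For each such $J$, form a clause
of level $x$ on $\widehat E$ with the sets
\[
 A_{x,i}\times G_x\quad(i\in J)\qquad\text{and}\qquad[-h_x,0]\times\{x\}.
\]
By \eqref{eq:tame} and \eqref{eq:folner}, these clauses form a program once
finitely many levels are discarded. Discarding them does not affect the limits
of $\I_n$. Let $X$ be the process of Section \ref{sec:series} for this
program. It is mixing and has marginal law $H$.

\textbf{Step 3: a coupling.} For given $n$, let $\Pi$ be the projection to $E$
of the particles of $\widehat\Pi$ in $E\times G_L$. It is Poisson with
intensity $\mu$ and independent of the trials. Use it to define $\I_n$.

Fix $C$ and $u$. Call a trial $(s,x)$ \emph{relevant} if $x>L+u$ and
$[s-1,s+h_x+1]$ meets $[-Cn,Cn]$. The expected number of relevant trials of
level $x$ is $R_xe^{-x}(2Cn+2+h_x)$. By \eqref{eq:tame}, the sum of these
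numbers over $x>L+\lambda$ tends to zero. So w.h.p.\ all relevant trials have
$x\le L+\lambda$, and for these levels $h_x=o(n)$ uniformly.

Call such a trial \emph{faithful} if $\theta_{-s}\Pi\notin\cE_x\triangle\cF_x$
and if, for all $i$ and all $|t-s|\le h_x+1$, the sets
$\widehat\theta_t(A_{x,i}\times G_x)$ and $\theta_sA_{x,i}\times G_L$ contain
the same particles. A particle that violates the second condition belongs, for
some $i$, to
\[
 \big(\theta_s\partial_{h_x+1}A_{x,i}\times G_L\big)\ \cup\
 \Big(\theta_sA_{x,i}^{[\exp x]}\times
 \bigcup_{|t|\le(C+1)n}\big((G_x+t)\triangle G_L\big)\Big).
\]
By \eqref{eq:folner}, a given relevant trial is unfaithful with probability at
most $\eta_x+O(d_x\lambda/L)$. The expected number of unfaithful relevant
trials is thus at most a constant times
\[
 \sum_{L+u<x\le L+\lambda}e^{L-x}R_x\big(\eta_x+d_x\lambda/L\big),
\]
which tends to zero by \eqref{eq:tame}. So w.h.p.\ all relevant trials are
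faithful.

\textbf{Step 4: comparison.} Suppose that a faithful trial $(s,x)$ is
successful. Then $\theta_{-s}\Pi\in\cF_x$. Hence one clause of level $x$ has
all its sets occupied, by fixed particles, throughout $[s,s+h_x]$. Apply
Proposition \ref{prop:lower} to the first successful relevant trial in $nB$.
This gives $\I_n\preceq\M_n^\Z$.

Conversely, let a clause of level $x>L+u$ be touched at $t\in[-Cn,Cn]$. Then
there is a trial $(s,x)$ with $t-1-h_x\le s\le t$, and it is relevant. If it
is faithful, then $\theta_{-s}\Pi\in\cF_x$, so it is successful. Proposition
\ref{prop:upper} therefore gives $\M_n^\R\preceq\I_n$. As
$\M_n^\Z\le\M_n^\R$, Lemma \ref{lem:squeeze} (ii) completes the proof.
\end{proof}

\subsection{Proofs of Main Theorems}

\begin{proof}[Proof of Theorem \ref{thm:mono}]
A stationary c\`adl\`ag process is continuous in probability. By Maruyama's
representation (see \cite{Mar70} and \cite[Section 3]{KS16}), we may take
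\[
 X_t=Y_t+I(\varphi\circ\theta_{-t}),\qquad t\in\T .
\]
Here $\theta$ is a measurable measure-preserving action of $\T$ on a standard
$\sigma$-finite space $(E,\mu)$, and $I$ is the compensated integral against
$\Pi$. The process $Y$ is stationary, Gaussian and independent of $\Pi$. If
$X_0$ has the triple $(\sigma^2,\nu,b)$, then
$\operatorname{Var}Y_0=\sigma^2$, and $\nu=\mu\circ\varphi^{-1}$ away from
zero. After multiplying $E$ by $[0,1]$, we may assume that $\mu$ is
non-atomic.

Let $T\subset\T$ be finite and non-empty, and put
$f=\tanh\big((\max_TX-b_n)/a_n\big)$. Given $\Pi$, this is a
$(\sigma/a_n)$-Lipschitz function of a standard Gaussian vector. The Gaussian
Poincar\'e inequality gives $\EE(f-\EE[f\mid\Pi])^2\le\sigma^2/a_n^2$.

Let $t^*$ be the first maximizer of $X$ on $T$. Adding a particle $y$ changes
$X_{t^*}$ by $\varphi(\theta_{-t^*}y)$, so
\[
 (D_yf)_-\le\min\big(2,\ \varphi(\theta_{-t^*}y)_-/a_n\big).
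\]
The time $t^*$ does not depend on $y$, and $\theta_{-t^*}$ preserves $\mu$.
Hence $\int(D_yf)_-^2\,\mu(dy)\le\int\min(4,z_-^2/a_n^2)\,\nu(dz)$. By
Jensen's inequality the same bound holds for $\EE[f\mid\Pi]$. Proposition
\ref{prop:poincare} now yields
\begin{equation}\label{eq:nearmono}
 \inf_g\EE\big(f-g(\Pi)\big)^2\le\delta_n^2:=
 \frac{\sigma^2}{a_n^2}+\int\min\Big(4,\frac{z_-^2}{a_n^2}\Big)\nu(dz),
\end{equation}
where $g$ ranges over elementary increasing functions, which may be truncated
to $[-1,1]$. By dominated convergence, $\delta_n\to0$. The bound does not
depend on $T$. Letting $T$ increase to a dense subset of $nB\cap\T$, we obtain
\eqref{eq:nearmono} for $f=\tanh\M_n(B)$ and every $B$.

\textbf{Part (i).} The first claim follows from \eqref{eq:nearmono} and Lemma
\ref{lem:squeeze} (i). Increasing functions of a Poisson process are
associated by the Harris--FKG inequality \cite[Chapter 20]{LP17}, and
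association passes to weak limits \cite{EPW67}. For self-affine $\M$,
\[
 F(x-\log k)=\PP\big(\M(i-1,i)\le x,\ i=1,\dots,k\big)\ge F(x)^k .
\]

\textbf{Part (ii).} Choose $R_n\to\infty$ with $R_n(\delta_n+1/n)\to0$, and
put $\rho_n=R_n^{-1/2}$. Take an elementary increasing $g_n$, with values in
$[-1,1]$, within $\delta_n+1/n$ of $\tanh\M_n(-\rho_n,\rho_n)$ in $L^2$. Let
$\cC$ be an independent Poisson process on $\R$ of rate $R_n$, and define
\[
 \N_n(G)=\sup_{s\in\cC\cap G}\tanh^{-1}g_n(\theta_{-ns}\Pi).
\]
This is a monotone factor of the noise $E\sqcup\R$, on which $r$ acts by
$\theta_{nr}$ and by translation. By stationarity,
\[
 \EE\sum_{s\in\cC\cap B}
 \big|g_n(\theta_{-ns}\Pi)-\tanh\M_n(s-\rho_n,s+\rho_n)\big|
 \le|B|R_n(\delta_n+1/n)\to0 .
\]
Hence $\N_n\preceq\M_n$. A point chosen as a function of $X$ is at distance
less than $\rho_n$ from $\cC$ with probability $1-e^{-2R_n\rho_n}\to1$. Hence
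also $\M_n\preceq\N_n$. By Lemma \ref{lem:squeeze} (ii),
$\N_n\Rightarrow\M$, so $\M$ is monotone.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:univ}]
In each case we give a schedule, identify the limits of $\I_n$, and apply
Proposition \ref{prop:sampling}.

\textbf{Part (i).} Let $\M=\Phi(\Pi)$. By self-affinity we can choose
decreasing numbers $\rho_j\in(0,1/j]$ with
\begin{equation}\label{eq:rho}
 \PP\big(\M[-\rho_j,\rho_j]\ge0\big)<2^{-j}.
\end{equation}
The $j$th list consists of one test, with event $\{\M(-\rho_j,\rho_j)>0\}$ and
$R'=j/\rho_j$. Choose strictly increasing integers $L_j\ge x_j^*$ and put
$\LL_j=j^{-1}\Z\cap[L_j,L_{j+1})$. A level $x\in\LL_j$ uses this test through
$\iota=\psi_{e^x}$. Almost surely, a trial $(s,x)$ is then successful exactly
when
\begin{equation}\label{eq:success}
 \M(s-\rho_je^x,\ s+\rho_je^x)>x .
\end{equation}
Put $\N_n=\M(n\,\cdot)-L\eid\M$. By Lemma \ref{lem:squeeze} (ii), it is enough
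to show that $\N_n\preceq\I_n\preceq\N_n$.

For large $n$ there is a level $x\in(L+u,L+u+\eps)$, and its stage $j$ tends
to infinity. If $\N_n(B)>u+\eps$, choose $r\in nB$ with $d^\vee\M(r)>x$. Every
trial of level $x$ at distance less than $\rho_je^x=o(n)$ from $r$ is
successful. Given $\Pi$, such a trial exists with probability $1-e^{-2j}$.
Thus $\N_n\preceq\I_n$.

Conversely, a successful trial $(s,x)$ with $s\in nB$ and
$\rho_je^x\le\eps n$ gives $\N_n(B^\eps)>x-L$. By \eqref{eq:rho}, the expected
number of the other successful trials in $nB$ is at most
\begin{equation}\label{eq:far}
 |B|\sum_jj2^{-j}\sum_{x\in\LL_j:\ \rho_je^x>\eps n}\frac n{\rho_je^x}
 \le\frac{|B|}\eps\sum_{j:\ L_{j+1}>L+\log\eps}2j^22^{-j}\to0 .
\end{equation}
Here we used $\sum_{i\ge0}e^{-i/j}\le2j$. Thus $\I_n\preceq\N_n$.

\textbf{Part (ii).} Choose $\rho_j$ as before, and integers $D_j\ge j^2$ with
$\rho_{j+1}e^{D_j/j}\ge j$. Fix a metric for weak convergence on
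$\mathsf{SM}$. The laws that are at distance less than $1/j$ from that of $\M$
and satisfy \eqref{eq:rho} form an open set. The maps
$m\mapsto m(e^v\cdot)-v$ act jointly continuously and fix the law of $\M$. As
$\M$ is monotone and $[0,D_j]$ is compact, there is a monotone factor
$\M^{(j)}$ such that the law of $\M^{(j)}(e^v\cdot)-v$ lies in this open set
for all $v\in[0,D_j]$. Let $\theta^{(j)}$ be its flow.

The $j$th list has one test for each $v\in j^{-1}\Z\cap[0,D_j)$. Its flow is
$r\mapsto\theta^{(j)}_{e^vr}$, its event is
$\{\M^{(j)}(-\rho_je^v,\rho_je^v)>v\}$, and $R'=j/\rho_j$. Choose integers
$L_j\ge\max(x_j^*,jD_j)$ such that $L_{j+1}-L_j$ is a positive multiple of
$D_j$, and define $\LL_j$ as before. Divide $[L_j,L_{j+1})$ into blocks
$[z,z+D_j)$. Give each block its own copy of the noise of $\M^{(j)}$, with the
flow $r\mapsto\theta^{(j)}_{e^{-z}r}$, and let $E$ be the disjoint union of
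these copies. The level $z+v$ uses the test $v$ on the copy of its block. Then
\eqref{eq:success} holds with $\M$ replaced by
$\M_{(z)}=z+\M^{(j)}(e^{-z}\cdot)$, and each trial of stage $j$ succeeds with
probability less than $2^{-j}$.

Keep those $n$ for which $L$ is at distance at least $D_j/j$ from both ends of
its block $[z,z+D_j)$. They have logarithmic density one. Along them,
$\N_n=\M_{(z)}(n\,\cdot)-L\Rightarrow\M$. Levels of earlier blocks satisfy
$x-L\le-j$, so they play no role. Levels $x\in\LL_{j'}$ of later blocks
satisfy $\rho_{j'}e^x\ge jn$, so they are covered by \eqref{eq:far}. The proof
of Part (i) therefore gives $\N_n\preceq\I_n\preceq\N_n$ again.

\textbf{Part (iii).} The space of laws on $\mathsf{SM}$ is separable. Choose
monotone factors $\M^{(j)}$, with flows $\theta^{(j)}$, such that every
monotone random sup-measure is the weak limit of a subsequence. The $j$th list
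has one test for each $v\in j^{-1}\Z\cap[-j,j]$. Its flow is
$r\mapsto\theta^{(j)}_{e^vr}$, its event is $\{\M^{(j)}(-1/j,1/j)>v\}$, and
$R'=j^2e^v$.

Take integers $n_j$ with $\log n_j\ge x_j^*+j$ and $n_j\ge e^{3j}n_{j-1}$. Let
$E$ be the disjoint union of the noises, with the flow
$r\mapsto\theta^{(j)}_{r/n_j}$ on the $j$th one. Stage $j$ has the levels
$\log n_j+v$, each using the test $v$. Trials of such a level have rate
$j^2/n_j$, and one at $s$ succeeds exactly when
$\M^{(j)}(s/n_j-1/j,\,s/n_j+1/j)>v$.

Let $n=n_j\to\infty$. The levels of earlier stages satisfy $x-L\to-\infty$
uniformly. The expected number of trials of later stages in $nB$ is at most
$|B|\sum_{i>j}(2i^2+1)i^2e^{-3i}\to0$. For a given level of stage $j$, an
interval of length $2n_j/j$ contains a trial with probability $1-e^{-2j}$. It
follows that $\M^{(j)}\preceq\I_{n_j}\preceq\M^{(j)}$. By Lemma
\ref{lem:squeeze} (ii), $\I_{n_j}\Rightarrow\M$ along every subsequence on
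which $\M^{(j)}\Rightarrow\M$.
\end{proof}

\end{document}
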